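\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\bW}{\mathbb W}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dint}{{\rm d}}
\newcommand{\eee}{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ornstein--Uhlenbeck absorption probabilities]{Ornstein--Uhlenbeck absorption probabilities:\\ A short proof via Poisson zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

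\begin{document}

\begin{abstract}
Kabluchko recently found the probability that the origin lies in the convex hull of a stationary Ornstein--Uhlenbeck process in $\R^d$ run for a time $T$, and the corresponding probability for a circular Ornstein--Uhlenbeck loop. We give a short proof of both formulas by a single argument. A permutation identity replaces the convex hull of a sampled Brownian path by a zonotope with Poisson generators. The associated cone has a box as its base, so projecting onto it amounts to clipping coordinates, and the number of unclipped coordinates turns out to be mixed Poisson. No face angles, external angles or conditional limit theorems are needed. The Gaussian-point absorption formulas for Brownian convex hulls and the formulas for conic intrinsic volumes follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

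Few random convex hulls are known to contain the origin with an explicitly computable probability. Wendel~\cite{Wendel} settled the case of independent symmetric points, and Kabluchko--Vysotsky--Zaporozhets~\cite{KVZ} that of symmetric random walks and exchangeable bridges. In continuous time, Kabluchko~\cite{K1} obtained exact formulas in every dimension for two Ornstein--Uhlenbeck (OU) models. They are the source of the asymptotic results of~\cite{K1} and the main input of~\cite{K2}, where absorption of a fixed point by Brownian convex hulls is studied. The purpose of this paper is to prove these formulas in a simpler way.

\subsection{Convex hulls of Ornstein--Uhlenbeck processes and loops}

Let $d\ge1$ and $T>0$. Consider continuous centered Gaussian processes $(U_t)_{0\le t\le T}$ and $(V_t)_{0\le t\le T}$ in $\R^d$ with
\begin{equation}\label{eq:cov}
\Ee[U_sU_t^{\mathsf T}]=\eee^{-|t-s|/2}I_d,
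\qquad
\Ee[V_sV_t^{\mathsf T}]=\frac{\cosh(T/4-|t-s|/2)}{\cosh(T/4)}I_d .
\end{equation}
These are the \emph{stationary OU process} and the \emph{circular OU loop}. As in~\cite{K1}, we denote the convex hulls of their paths by $\mathcal H^B_{d,T}$ and $\mathcal H^A_{d,T}$, respectively, and put
\[
\Psi_m(x):=\sum_{j=0}^\infty\frac{x^{m+2j}}{(m+2j)!},\qquad m=0,1,\ldots.
\]

\begin{theorem}[Exact absorption probabilities; {\cite[Theorem~1.1]{K1}}]\label{thm:main}
For all $d\ge1$ and $T>0$,
\begin{align}
\Pp(0\in\mathcal H^B_{d,T})&=\frac2\pi\int_0^{\arsinh\sqrt{\eee^T-1}}
\frac{\Psi_d(x)\,\dint x}{\sqrt{\eee^T-1-\sinh^2x}},\label{eq:mainB}\\
\Pp(0\in\mathcal H^A_{d,T})&=\frac{\Psi_{d+1}(T/2)}{\sinh(T/2)},\label{eq:mainA}
\end{align}
and the integral converges absolutely.
\end{theorem}

The proof occupies Sections~\ref{sec:zonotopes} and~\ref{sec:absorption} and is completed in Subsection~\ref{subsec:proof}.

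\subsection{Brownian convex hulls and conic intrinsic volumes}

Throughout, $W$ is a standard Brownian motion in $\R^d$, $W^{\rm br}_t:=W_t-tW_1$, and $Z$ is a standard Gaussian vector in $\R^d$ independent of $W$. Let $\mathcal K^B_d$ and $\mathcal K^A_d$ be the convex hulls of $W$ and $W^{\rm br}$ over $[0,1]$. For $\sigma>0$, put $\theta_\sigma:=2\arsinh(1/(2\sigma))$.

\begin{corollary}[Gaussian-point absorption; {\cite[Theorem~1.6]{K1}}]\label{cor:brownian}
For all $d\ge1$ and $\sigma>0$,
\[
\Pp(\sigma Z\in\mathcal K^B_d)=\frac2\pi\int_0^{\arsinh(1/\sigma)}\frac{\Psi_d(x)\,\dint x}{\sqrt{\sigma^{-2}-\sinh^2x}},
\qquad
\Pp(\sigma Z\in\mathcal K^A_d)=\frac{\Psi_{d+1}(\theta_\sigma)}{\sinh\theta_\sigma}.
\]
\end{corollary}

In~\cite{K1}, these formulas are deduced from a limit theorem for conic intrinsic volumes $\upsilon_k$. Here the implication runs the other way. Let $e_0,\ldots,e_n$ be the standard basis of $\R^{n+1}$, let $f_i:=e_1+\cdots+e_i$ with $f_0:=0$, and consider the positive hulls
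\[
\bW^B_n(r):=\pos\{re_0+f_i:0\le i\le n\},\qquad
\bW^A_n(r):=\pos\{re_0+f_i-\tfrac in f_n:0\le i\le n\}.
\]

\begin{corollary}[Scaling limits; {\cite[Theorem~4.1]{K1}}]\label{cor:scaling}
Let $r_n>0$ and $r_n/\sqrt n\to c\in(0,\infty)$. For $\bullet\in\{B,A\}$, the sequence $(\upsilon_k(\bW^\bullet_n(r_n)))_{k\ge0}$ converges in $\ell^1$ to $(L^\bullet_k(c))_{k\ge0}$, where, for $k\ge1$,
\begin{align*}
L^B_0(c)&=\frac{\arctan c}\pi,&
L^B_k(c)&=\frac1{\pi(k-1)!}\int_0^{\arsinh(1/c)}\frac{x^{k-1}\,\dint x}{\sqrt{c^{-2}-\sinh^2x}},\\
L^A_0(c)&=\frac12-\frac1{2\sqrt{1+4c^2}},&
L^A_k(c)&=\frac{\theta_c^k}{2\,k!\sinh\theta_c}.
\end{align*}
The even-indexed and the odd-indexed terms of each limit sequence sum to $1/2$.
\end{corollary}

Both corollaries are proved in Subsection~\ref{subsec:corollaries}, which also treats the OU spirals in Hilbert space.

\subsection{The method and earlier work}

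The proof in~\cite{K1} computes all face angles and external angles of $\bW^B_n(r)$ and $\bW^A_n(r)$. The resulting multiple sums are turned into multiple integrals by conditional limit theorems for walks and bridges, together with estimates near the boundary of a simplex. The integrals are then evaluated by a separate Laplace-transform calculation for each type.

Our proof rests on two observations. First, up to a time change and a positive factor, the circular loop is the process $qW_1+(1-q)W_t$ with $q=\eee^{-T/2}$. Thus both models belong to one family, to which a permutation identity applies and replaces the hull by a zonotope. Second, the projection of a Gaussian vector onto the cone behind this zonotope is governed by the root $X$ of one monotone equation. Poisson points with slopes in the window $(qX,X)$ do not enter that equation, so their number is mixed Poisson. This is where $\Psi_d$ comes from, and only the law of $X$ remains to be found.

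The other ingredients are known. Two of the three time changes in Lemma~\ref{lem:rep} come from~\cite{K1}, as does the Laplace inversion in the last step. Applying the conic Crofton formula to Gaussian-point absorption is the method of Kabluchko--Zaporozhets~\cite{KZ} and of~\cite{K1}; cones over cubes were studied in this context by Kabluchko--Seidel~\cite{KS}. The permutation identity, Lemma~\ref{lem:cycles}, descends from Spitzer's lemma~\cite{Spitzer} and is a case of a valuation identity of Bolotin--Zaporozhets~\cite[Proposition~4.9]{BZ1}. Its counting proof appears in~\cite[Remark~2.3]{BZ2}, and that paper also combines it with the Poissonization of Shepp--Lloyd~\cite{SL} to study origin absorption by random walks. Finally, the lengths and slopes in Section~\ref{sec:absorption} approximate the Poisson process of faces of the Brownian concave majorant; see Groeneboom~\cite{Groeneboom}, Pitman--Ross~\cite{PR} and Abramson--Pitman~\cite{AP}. That description guided the argument, but we do not use it.

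\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the standard tools; nothing else is assumed in the proof of Theorem~\ref{thm:main}. Section~\ref{sec:zonotopes} passes from OU paths to zonotopes, Section~\ref{sec:absorption} solves the problem for zonotopes, and Section~\ref{sec:proofs} evaluates the answer.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex hulls}

For a nonempty compact set $E\subseteq\R^d$, the number $\min_{\|u\|=1}\max_{x\in E}\langle u,x\rangle$ is positive, zero or negative according as the origin is inside, on the boundary of, or outside $\conv E$. This has two consequences.
\begin{itemize}
\item[(C1)] Multiplying a continuous path on a compact interval by a positive continuous function does not change which of the three cases occurs.
\item[(C2)] If $E_n\to E$ in Hausdorff distance and $0\notin\bd\conv E$, then $\ind_{\{0\in\conv E_n\}}\to\ind_{\{0\in\conv E\}}$.
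\end{itemize}
We also need the basic property of the Euler characteristic; see~\cite[Sections~I.7--I.8]{Barvinok}.

\begin{lemma}[Linear images]\label{lem:euler}
If finitely many compact convex sets $P_i\subseteq\R^m$ satisfy $\sum_ic_i\ind_{P_i}=0$, then $\sum_ic_i\ind_{AP_i}=0$ for every linear map $A:\R^m\to\R^d$.
\end{lemma}

\begin{proof}
For a possibly empty compact interval $I$ we have $\ind_{\{I\ne\varnothing\}}=\sum_{s\in\R}(\ind_I(s)-\ind_I(s+))$, which is linear in $\ind_I$. Hence the relation survives the deletion of one coordinate. Deleting all coordinates gives $\sum_{i:P_i\ne\varnothing}c_i=0$. Apply this to the sets $P_i\cap A^{-1}(z)$, for each $z\in\R^d$.
\end{proof}

\subsection{Conic intrinsic volumes}

Let $C\subseteq\R^D$ be a polyhedral cone. By definition, $\upsilon_k(C)$ is the probability that the point of $C$ nearest to a standard Gaussian vector lies in the relative interior of a $k$-dimensional face. If $C$ is not a linear subspace and $L$ is a uniform random subspace of codimension $d\in\{0,\ldots,D\}$, the conic Crofton formula states that $\Pp(C\cap L\ne\{0\})=2\sum_{j\ge0}\upsilon_{d+1+2j}(C)$; see~\cite[Corollary~5.2]{AL}. Consequently, if $P\subseteq\R^D$ is a polytope with $0\notin P$ and $\Gamma$ is a $d\times D$ matrix of independent standard normal entries, then
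\begin{equation}\label{eq:crofton}
\Pp(0\in\Gamma P)=2\sum_{j\ge0}\upsilon_{d+1+2j}(\pos P).
\end{equation}
Indeed, $0\in\Gamma P$ means that $\ker\Gamma\cap\pos P\ne\{0\}$, and $\ker\Gamma$ is uniform of codimension $d$ when $d\le D$. When $d>D$, both sides are zero.

\subsection{Poisson processes}

We use the marking and mapping theorems and two standard formulas~\cite[Chapters~3--5]{LP}. For a Poisson process $\eta$ with finite intensity measure $\nu$ and measurable $f\ge0$, the Laplace functional is $\Ee\exp(-\int f\,\dint\eta)=\exp(-\int(1-\eee^{-f})\,\dint\nu)$. The Mecke formula is
\begin{equation}\label{eq:mecke}
\Ee\sum_{z_1,\ldots,z_k\in\eta\text{ distinct}}f(z_1,\ldots,z_k;\eta)
=\int\Ee f(z_1,\ldots,z_k;\eta+\delta_{z_1}+\cdots+\delta_{z_k})\,\nu(\dint z_1)\cdots\nu(\dint z_k).
\end{equation}
We also recall the Laplace transform of the Brownian first-passage time and Frullani's integral: for $a,y,\lambda>0$,
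\begin{equation}\label{eq:integrals}
\int_0^\infty\frac{\eee^{-a^2\ell/2-y^2/(2\ell)}}{\sqrt{2\pi\ell^3}}\,\dint\ell=\frac{\eee^{-ay}}y,
\qquad
\int_0^\infty(1-\eee^{-\lambda y})\frac{\eee^{-ay}}y\,\dint y=\log\Bigl(1+\frac\lambda a\Bigr).
\end{equation}

\section{From Ornstein--Uhlenbeck paths to Poisson zonotopes}\label{sec:zonotopes}

\subsection{A common Brownian model}

For $\rho\ge0$ and $q\in[0,1)$, not both zero, and for $t>0$, define
\[
H_t(\rho,q):=\conv\{\rho Z+qW_t+(1-q)W_s:0\le s\le t\}.
\]

\begin{lemma}[Brownian representations]\label{lem:rep}
For all $T,t>0$,
\begin{align}
\Pp(0\in\mathcal H^B_{d,T})&=\Pp\bigl(0\in H_{\eee^T-1}(1,0)\bigr),\label{eq:repB}\\
\Pp(0\in\mathcal H^A_{d,T})&=\Pp\bigl(0\in H_t(0,\eee^{-T/2})\bigr)
=\Pp\Bigl(\frac Z{2\sinh(T/4)}\in\mathcal K^A_d\Bigr).\label{eq:repA}
\end{align}
Moreover, $\Pp(0\in\bd H_t(\rho,q))=0$ for all admissible $\rho,q$.
\end{lemma}

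\begin{proof}
Each of the following processes has covariance $\frac{\alpha_s\beta_t+q\alpha_t\beta_s}{1+q}I_d$ at times $s\le t$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
Y_t&\text{range of }t&q&\alpha_t&\beta_t\\\hline
Z+W_t&[0,\eee^T-1]&0&1+t&1\\
qW_1+(1-q)W_t&[0,1]&\eee^{-T/2}&q^2+(1-q^2)t&1\\
\sqrt q\,Z+(1-q)W^{\rm br}_t&[0,1]&\eee^{-T/2}&q+(1-q)t&1-(1-q)t
\end{array}
\]
Indeed, in the three rows both sides equal $1+s$, $q^2+(1-q)(s+qt)$ and $q+(1-q)^2s(1-t)$, times $I_d$. In each row, the new time $\log(\alpha_t/\beta_t)$ increases through an interval of length $T$. In this time, $Y_t/\sqrt{\alpha_t\beta_t}$ has covariance $\frac{\eee^{-h/2}+q\eee^{h/2}}{1+q}I_d$ at lag $h\ge0$. By~\eqref{eq:cov}, we obtain $U$ in the first row and $V$ in the other two. Now (C1), Brownian scaling and the symmetry of $Z$ give~\eqref{eq:repB} and~\eqref{eq:repA}.

The boundary of a convex set is Lebesgue-null. Since $Z$ has a density and is independent of $W$, the last assertion holds for $\rho>0$, and likewise for the hull of the process in the third row. By (C1), it transfers to the second row, which is the case $\rho=0$.
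\end{proof}

\subsection{Orderings and cycles}

Let $\xi_1,\ldots,\xi_m\in\R^d$ and $q\in[0,1)$. To a permutation $\omega$ of $\{1,\ldots,m\}$ we attach the sets
\[
K_\omega:=\Bigl\{\sum_{i=1}^my_i\xi_{\omega(i)}:1\ge y_1\ge\cdots\ge y_m\ge q\Bigr\},
\qquad
Q_\omega:=\Bigl\{\sum_{c}y_c\sum_{i\in c}\xi_i:q\le y_c\le1\Bigr\},
\]
where $c$ runs over the cycles of $\omega$. The second set is a zonotope, that is, a sum of segments.

\begin{lemma}[Permutation identity; Bolotin--Zaporozhets]\label{lem:cycles}
We have $\sum_\omega\ind_{K_\omega}=\sum_\omega\ind_{Q_\omega}$ on $\R^d$.
\end{lemma}

\begin{proof}
For $y\in[q,1]^m$, as many permutations sort the coordinates of $y$ into nonincreasing order as fix $y$. Both numbers are the product of the factorials of the multiplicities of the coordinates. Thus, on the cube $[q,1]^m$,
\[
\sum_\omega\ind_{\{y_{\omega(1)}\ge\cdots\ge y_{\omega(m)}\}}=\sum_\omega\ind_{\{y\text{ is constant on each cycle of }\omega\}}.
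\]
Apply Lemma~\ref{lem:euler} to the map $y\mapsto\sum_iy_i\xi_i$.
\end{proof}

\subsection{Poisson sampling}

Fix admissible $\rho$ and $q$, and let $\tau$ be exponential with rate $1/2$, independent of $(W,Z)$. For $n\ge1$, put $\rho_n:=\rho+1/n$; this merely keeps us away from the degenerate case $\rho=0$. Let $\ell_1,\ldots,\ell_N$ be the points of a Poisson process on $(0,\infty)$ with the finite intensity measure
\begin{equation}\label{eq:mu}
(1-\eee^{-n\ell})\,\frac{\eee^{-\ell/2}}\ell\,\dint\ell .
\end{equation}
With further independent standard Gaussian vectors $G_0,G_1,\ldots$ in $\R^d$, define the \emph{Poisson zonotope}
\[
\mathcal Q_n:=\Bigl\{\rho_nG_0+\sum_{j=1}^Ny_j\sqrt{\ell_j}\,G_j:q\le y_j\le1\Bigr\}.
\]

\begin{proposition}[Reduction to zonotopes]\label{prop:reduction}
We have $\Pp(0\in H_\tau(\rho,q))=\lim_{n\to\infty}\Pp(0\in\mathcal Q_n)$.
\end{proposition}

\begin{proof}
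\emph{Step 1: Sample the path.}
Take Poisson processes of rates $n=1,2,\ldots$ on $(0,\infty)$, each contained in the next and independent of $(W,Z,\tau)$. Let $t_1<\cdots<t_m$ be the points of the $n$th process before $\tau$, and put $t_0:=0$. By path continuity,
\[
H^{(n)}:=\conv\{\rho_nZ+qW_{t_m}+(1-q)W_{t_i}:0\le i\le m\}
\]
converges almost surely to $H_\tau(\rho,q)$ in Hausdorff distance. Lemma~\ref{lem:rep} and (C2) give $\Pp(0\in H^{(n)})\to\Pp(0\in H_\tau(\rho,q))$. We show that $\Pp(0\in H^{(n)})=\Pp(0\in\mathcal Q_n)$.

\medskip
\emph{Step 2: Pass to cycles.}
View $\tau$ as the first point of a Poisson process of rate $1/2$ and merge this process with the sampling times. We see that $\Pp(m=k)=(1-r)r^k$ with $r:=n/(n+1/2)$, and that, given $m$, the gaps $t_i-t_{i-1}$ are independent and exponential with rate $n+1/2$. In particular, the increments $\xi_i:=W_{t_i}-W_{t_{i-1}}$ are exchangeable given $m$. The simplex $\{1\ge y_1\ge\cdots\ge y_m\ge q\}$ has the vertices $(1,\ldots,1,q,\ldots,q)$, so $H^{(n)}=\rho_nZ+K_{\rm id}$. Evaluating Lemma~\ref{lem:cycles} at $-\rho_nZ$ and taking expectations, we get
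\[
\Pp(0\in H^{(n)})=\Pp(0\in\rho_nZ+Q_\omega),
\]
where, given everything else, $\omega$ is a uniform permutation of $\{1,\ldots,m\}$.

\medskip
\emph{Step 3: Identify the cycle sums.}
By Cauchy's formula, the probability that $\omega$ has $c_k$ cycles of length $k$ for every $k\ge1$ equals
\[
(1-r)\,r^{\sum_kkc_k}\prod_k\frac1{k^{c_k}c_k!}=\prod_k\eee^{-r^k/k}\frac{(r^k/k)^{c_k}}{c_k!}.
\]
So the cycle counts are independent Poisson variables with means $r^k/k$. Call the sum of the gaps along a cycle its \emph{duration}. For a cycle of length $k$ it is gamma distributed with shape $k$ and rate $n+1/2$. Hence the durations form a Poisson process with intensity
\[
\sum_{k\ge1}\frac{r^k}k\cdot\frac{(n+1/2)^k\ell^{k-1}}{(k-1)!}\,\eee^{-(n+1/2)\ell}=\frac{\eee^{n\ell}-1}\ell\,\eee^{-(n+1/2)\ell},
\]
which is~\eqref{eq:mu}. Given the durations $\ell_j$, the sums of the $\xi_i$ along the cycles are independent centered Gaussian vectors with covariances $\ell_jI_d$. Thus $\rho_nZ+Q_\omega$ has the law of $\mathcal Q_n$.
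\end{proof}

\section{Absorption by Poisson zonotopes}\label{sec:absorption}

We keep the notation of the last subsection. Let $g_0,g_1,\ldots$ be independent standard normal variables, independent of the $\ell_j$, and give $\ell_j$ the \emph{slope} $s_j:=g_j/\sqrt{\ell_j}$. The pairs $(\ell_j,s_j)$ form a Poisson process $\eta$ with intensity measure
\begin{equation}\label{eq:nu}
\nu_n(\dint\ell,\dint s)=(1-\eee^{-n\ell})\,\frac{\eee^{-\ell(1+s^2)/2}}{\sqrt{2\pi\ell}}\,\dint\ell\,\dint s .
\end{equation}
With $x_+:=\max(x,0)$, define
\begin{equation}\label{eq:F}
F_n(x):=\rho_n^2x-\rho_ng_0-\sum_j\ell_j(s_j-x)_++q\sum_j\ell_j(qx-s_j)_+,\qquad x\ge0 .
\end{equation}
This function is continuous and increases strictly to $+\infty$. Let $X_n$ be its zero if $F_n(0)<0$, and let $X_n:=0$ otherwise. Finally, put
\[
R_n:=\#\{j:qX_n<s_j<X_n\},\qquad w_n(x):=\nu_n\bigl((0,\infty)\times(qx,x)\bigr).
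\]

\subsection{Projection onto the cone over a box}

\begin{lemma}[Absorption and unclipped coordinates]\label{lem:clip}
For every $d\ge1$,
\[
\Pp(0\in\mathcal Q_n)=2\,\Pp(R_n\in\{d,d+2,d+4,\ldots\}).
\]
\end{lemma}

\begin{proof}
Condition on $\ell_1,\ldots,\ell_N$. Then $\mathcal Q_n=\Gamma P$, where $\Gamma$ has the columns $G_0,\ldots,G_N$ and
\[
P:=\{\rho_n\}\times\prod_{j=1}^N\bigl[q\sqrt{\ell_j},\sqrt{\ell_j}\bigr].
\]
We project $g:=(g_0,\ldots,g_N)$ onto $\pos P=\bigcup_{x\ge0}xP$. The point of the box $xP$ nearest to $g$ has zeroth coordinate $\rho_nx$, and its $j$th coordinate is $\sqrt{\ell_j}$ times the point of $[qx,x]$ nearest to $s_j$. Its squared distance from $g$ is
\[
(\rho_nx-g_0)^2+\sum_j\ell_j\bigl[(s_j-x)_+^2+(qx-s_j)_+^2\bigr].
\]
The derivative in $x$ is $2F_n(x)$, so the minimum over $x\ge0$ is attained at $X_n$.

If $X_n=0$, the projection is the apex and $R_n=0$. If $X_n>0$, the projection is $X_nb$, where $b\in P$ has exactly $R_n$ coordinates strictly inside their intervals. Then $b$ is in the relative interior of an $R_n$-dimensional face of $P$. As $P$ lies in a hyperplane missing the origin, $X_nb$ is in the relative interior of an $(R_n+1)$-dimensional face of $\pos P$. Therefore $\upsilon_{k+1}(\pos P)=\Pp(R_n=k\mid\ell_1,\ldots,\ell_N)$ for $k\ge1$. Insert this into~\eqref{eq:crofton} and take expectations.
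\end{proof}

\subsection{The number of slopes in the window}

\begin{lemma}[Mixed Poisson law]\label{lem:mixed}
For every $k\ge0$,
\[
\Pp(R_n=k)=\Ee\Bigl[\eee^{-w_n(X_n)}\frac{w_n(X_n)^k}{k!}\Bigr].
\]
\end{lemma}

\begin{proof}
Fix $g_0$ and write $X_n=X(\eta)$. Call $(qX(\eta),X(\eta))$ the \emph{window} of $\eta$. Let $\eta'$ arise from $\eta$ by adding $k\ge1$ points. We claim that the added slopes all lie in the window of $\eta'$ if and only if they all lie in the window of $\eta$. Indeed, suppose that they lie in $(qx,x)$, where $x$ is one of $X(\eta)$ and $X(\eta')$. Then $x>0$, so $x$ is the zero of~\eqref{eq:F} for one of the two configurations. The added points contribute nothing to~\eqref{eq:F} at this $x$. Hence $x$ is the zero for both, and the two windows coincide.

By the claim and the Mecke formula~\eqref{eq:mecke},
\[
\Ee[R_n(R_n-1)\cdots(R_n-k+1)]=\Ee[w_n(X_n)^k].
\]
Since $w_n$ is bounded, we may multiply by $(z-1)^k/k!$ and sum over $k\ge0$. This gives $\Ee z^{R_n}=\Ee\,\eee^{(z-1)w_n(X_n)}$ for all $z\in\mathbb C$, and it remains to compare coefficients.
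\end{proof}

\subsection{Passage to the limit}

For $x\ge0$ we write
\[
u:=\arsinh x,\qquad v:=\arsinh(qx),\qquad w(x):=u-v .
\]
Let $E_1,E_2$ be independent standard exponential variables, independent of $g_0$.

\begin{proposition}[Absorption at an exponential time]\label{prop:master}
For every $d\ge1$,
\begin{equation}\label{eq:master}
\Pp(0\in H_\tau(\rho,q))=2\,\Ee\bigl[\eee^{-w(X)}\Psi_d(w(X))\bigr],
\end{equation}
where $X$ is a nonnegative random variable with
\begin{equation}\label{eq:tail}
\Pp(X>x)=\Pp\bigl(\eee^{-u}E_1-q\eee^vE_2+\rho g_0>\rho^2x\bigr),\qquad x\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:clip} and~\ref{lem:mixed}, $\Pp(0\in\mathcal Q_n)=2\,\Ee[\eee^{-w_n(X_n)}\Psi_d(w_n(X_n))]$. The function $y\mapsto\eee^{-y}\Psi_d(y)$ is bounded and continuous on $[0,\infty)$. In view of Proposition~\ref{prop:reduction}, it suffices to show that $w_n\to w$ locally uniformly and that $X_n\to X$ in distribution.

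Integrating~\eqref{eq:nu} over $\ell$ gives the density $(1+s^2)^{-1/2}-(1+2n+s^2)^{-1/2}$ in $s$. Hence $0\le w(x)-w_n(x)\le x/\sqrt{2n}$.

Next, fix $x\ge0$. The numbers $\ell_j(s_j-x)=\sqrt{\ell_j}\,g_j-x\ell_j$ form a Poisson process. By~\eqref{eq:mu} and~\eqref{eq:integrals}, its intensity at $y>0$ increases, as $n\to\infty$, to
\[
\int_0^\infty\frac{\eee^{-\ell/2}}\ell\cdot\frac{\eee^{-(y+x\ell)^2/(2\ell)}}{\sqrt{2\pi\ell}}\,\dint\ell
=\frac{\eee^{-y(x+\sqrt{1+x^2})}}y=\frac{\exp(-y\eee^u)}y .
\]
The Laplace functional and Frullani's integral give $\Ee\exp(-\lambda\sum_j\ell_j(s_j-x)_+)\to(1+\lambda\eee^{-u})^{-1}$ for $\lambda>0$. So the first sum in~\eqref{eq:F} converges in distribution to $\eee^{-u}E_1$. The calculation is valid for negative $x$ as well. Applying it at $-qx$ and using the symmetry $s\mapsto-s$, we find that the second sum converges in distribution to $\eee^vE_2$. The two sums involve the disjoint slope ranges $(x,\infty)$ and $(-\infty,qx)$, so they are independent of each other and of $g_0$. Thus $F_n(x)$ converges in distribution to the atomless variable $\rho^2x-\rho g_0-\eee^{-u}E_1+q\eee^vE_2$.

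Consequently, $\Pp(X_n>x)=\Pp(F_n(x)<0)$ converges to the right-hand side of~\eqref{eq:tail}. This limit is nonincreasing and continuous in $x$, and it vanishes at infinity because $\rho>0$ or $q>0$. It is therefore the tail of a random variable $X$, and $X_n\to X$ in distribution.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

We evaluate~\eqref{eq:master} in two cases. Since $w(0)=0$ and $\Psi_d(0)=0$, the atom of $X$ at zero does not contribute.

\medskip
\noindent\emph{The circular loop.}
Take $\rho=0$ and $q=\eee^{-\theta}$ with $\theta:=T/2$. By~\eqref{eq:repA}, the left-hand side of~\eqref{eq:master} is $\Pp(0\in\mathcal H^A_{d,T})$. The relation $\sinh v=q\sinh u$ gives
\[
(1+q\eee^{u+v})(1-q\eee^{u-v})=1+2q^2\eee^u\sinh u-q^2\eee^{2u}=1-q^2 .
\]
Hence~\eqref{eq:tail} becomes
\[
\Pp(X>x)=\Pp(E_1>q\eee^{u+v}E_2)=\frac1{1+q\eee^{u+v}}=\frac{1-q\eee^{w(x)}}{1-q^2}.
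\]
The function $w(x)=\int_0^x[(1+s^2)^{-1/2}-(q^{-2}+s^2)^{-1/2}]\,\dint s$ increases strictly from $0$ to $\theta$. So, apart from its atom at zero, $w(X)$ has the density $q\eee^y/(1-q^2)=\eee^y/(2\sinh\theta)$ on $(0,\theta)$. Therefore
\[
\Pp(0\in\mathcal H^A_{d,T})=\frac1{\sinh\theta}\int_0^\theta\Psi_d(y)\,\dint y=\frac{\Psi_{d+1}(\theta)}{\sinh\theta},
\]
which is~\eqref{eq:mainA}.

\medskip
\noindent\emph{The ordinary process.}
Take $q=0$ and $\rho>0$, so that $w(\sinh u)=u$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Conditioning on $g_0$ in~\eqref{eq:tail} and completing the square, we get
\begin{align*}
\Pp(w(X)>u)&=\Phi(-\rho\sinh u)+\int_{-\infty}^{\rho\sinh u}\varphi(z)\exp\bigl(-\rho\eee^u(\rho\sinh u-z)\bigr)\,\dint z\\
&=\Phi(-\rho\sinh u)+\eee^{\rho^2/2}\Phi(-\rho\cosh u).
\end{align*}
As $\eee^{\rho^2/2}\varphi(\rho\cosh u)=\varphi(\rho\sinh u)$, the density of $w(X)$ on $(0,\infty)$ is $\rho\eee^u\varphi(\rho\sinh u)$. Thus
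\begin{equation}\label{eq:exptime}
\Pp(0\in H_\tau(\rho,0))=2\rho\int_0^\infty\Psi_d(u)\,\varphi(\rho\sinh u)\,\dint u .
\end{equation}
Put $a(t):=\Pp(0\in H_t(1,0))$. By Brownian scaling, the left-hand side of~\eqref{eq:exptime} is $\Ee\,a(\tau/\rho^2)$, and $\tau/\rho^2$ is exponential with rate $\lambda:=\rho^2/2$. Hence, for every $\lambda>0$,
\[
\int_0^\infty\eee^{-\lambda t}a(t)\,\dint t=\frac2{\sqrt{\pi\lambda}}\int_0^\infty\Psi_d(u)\,\eee^{-\lambda\sinh^2u}\,\dint u .
\]
Since $\int_b^\infty\eee^{-\lambda t}(t-b)^{-1/2}\,\dint t=\sqrt{\pi/\lambda}\,\eee^{-\lambda b}$, Tonelli's theorem identifies the right-hand side as the Laplace transform of
\[
f(t):=\frac2\pi\int_0^{\arsinh\sqrt t}\frac{\Psi_d(u)\,\dint u}{\sqrt{t-\sinh^2u}}
=\frac2\pi\int_0^{\pi/2}\frac{\Psi_d(\arsinh(\sqrt t\sin\phi))}{\sqrt{1+t\sin^2\phi}}\,\dint\phi .
\]
The second form shows that $f$ is finite and continuous. Uniqueness of Laplace transforms gives $a=f$ almost everywhere, and then for all $t>0$ because $a$ is nondecreasing. By~\eqref{eq:repB}, the choice $t=\eee^T-1$ yields~\eqref{eq:mainB}. \qed

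\subsection{Brownian convex hulls and conic intrinsic volumes}\label{subsec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:brownian}]
Scaling and symmetry give $\Pp(\sigma Z\in\mathcal K^B_d)=a(\sigma^{-2})=f(\sigma^{-2})$. For the bridge, use~\eqref{eq:repA} and~\eqref{eq:mainA} with $T=2\theta_\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
Let $p_d$ be the right-hand side of the type-$\bullet$ formula in Corollary~\ref{cor:brownian} at $\sigma=c$. This makes sense for all $d\ge0$. Direct integration gives $p_0=1$ and $p_1=1-2L^\bullet_0(c)$, and $p_d\to0$ as $d\to\infty$ by dominated convergence. From $\Psi_m(x)-\Psi_{m+2}(x)=x^m/m!$ we get $p_{k-1}-p_{k+1}=2L^\bullet_k(c)$ for $k\ge1$. Telescoping proves the assertion on even and odd indices.

Put $C_n:=\bW^\bullet_n(r_n)$ and $\gamma_d(C_n):=2\sum_{j\ge0}\upsilon_{d+1+2j}(C_n)$. The Crofton formula gives $\gamma_0(C_n)=1$. For $d\ge1$, by~\eqref{eq:crofton}, $\gamma_d(C_n)$ is the probability that $(r_n/\sqrt n)Z$ lies in the convex hull of the values of $W$, respectively $W^{\rm br}$, at the times $0,1/n,\ldots,1$. Since $cZ\notin\bd\mathcal K^\bullet_d$ almost surely, (C2) gives $\gamma_d(C_n)\to p_d$. Now
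\begin{equation}\label{eq:inversion}
\upsilon_0=\frac{1-\gamma_1}2,\qquad\upsilon_k=\frac{\gamma_{k-1}-\gamma_{k+1}}2,\quad k\ge1,
\end{equation}
so $\upsilon_k(C_n)\to L^\bullet_k(c)$ for each $k$. All these sequences are probability distributions, and Scheff\'e's lemma gives convergence in $\ell^1$.
\end{proof}

\begin{remark}[Ornstein--Uhlenbeck spirals]
Let $C$ be the closed positive hull of a curve in a Hilbert space whose Gram kernel is one of the two scalar kernels in~\eqref{eq:cov}. Its Grassmann angle $\gamma_d(C)$ is defined as the supremum of those of its finite-dimensional closed subcones, and its conic intrinsic volumes are defined by~\eqref{eq:inversion}. By a result of Dospolova~\cite[Section~3]{Dospolova}, $\gamma_d(C_n)\uparrow\gamma_d(C)$ whenever the $C_n$ are increasing finite-dimensional closed subcones with dense union. Let $C_n$ be generated by the points of the curve at the times $iT/2^n$. By~\eqref{eq:crofton}, $\gamma_d(C_n)$ is the absorption probability of $U$ or $V$ sampled at these times. By (C1), (C2) and Lemma~\ref{lem:rep}, it follows that $\gamma_d(C)=\Pp(0\in\mathcal H^\bullet_{d,T})$. Hence $\upsilon_k(C)=L^\bullet_k(c)$, with $c=(\eee^T-1)^{-1/2}$ for type $B$ and $c=1/(2\sinh(T/4))$ for type $A$. This recovers~\cite[Theorem~1.9 and Corollary~1.10]{K1}.
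\end{remark}

\end{document}
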